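\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Two-Sided Bounds for the Oscillation Frequencies of a Bose Condensate in a Triaxial Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from both sides the exact shape-oscillation frequencies of the Gross-Pitaevskii equation, for an arbitrary harmonic trap and any repulsive coupling. The lowest frequency is enclosed between the roots of two cubic equations. It always lies strictly between its hydrodynamic and ideal-gas values, and both limits are sharp. For all three width modes we also bound the spread of the exact spectral strength.
\end{abstract}

\maketitle

The shape oscillations of a trapped Bose-Einstein condensate were among its first properties to be measured \cite{exp}, and they remain a precise test of the Gross-Pitaevskii equation (GPE). Their frequencies are known for the ideal gas and for the hydrodynamic, or Thomas-Fermi, limit \cite{stringari,csordas}. Between these limits one relies on numerical work or on approximations. Cerboneschi, Mannella, Arimondo and Salasnich \cite{source} extended the Gaussian ansatz of Ref.~\cite{zoller} to a triaxial trap. For one trap geometry, they found that its three frequencies agree with a numerical integration to a few percent. Later studies treat the approach to the Thomas-Fermi limit \cite{fetter,zambelli}, the dimensional crossover \cite{crossover}, and scaling equations for arbitrary coupling \cite{marinica}. Sum rules \cite{stringari,kimura,zambelli} give rigorous bounds, but only from above. We know of no published proof that the lowest shape mode of a triaxial condensate stays above its hydrodynamic frequency.

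In this work we prove that it does, for every anisotropy and atom number. The result follows from a stronger lower bound, given by the same cubic equation as the Gaussian method, with coefficients fixed by the central density. The difficulty is that this mode compresses the cloud, so that the quantum pressure in the surface layer competes with the bulk energy. We control this competition through exact identities, without approximating the ground state. The same identities show how well the three width modes represent the exact response.

We measure frequencies in units of a reference value $\omega_0$ and lengths in units of $a_0=(\hbar/m\omega_0)^{1/2}$. For $N$ atoms with scattering length $a>0$, the GPE reads
\begin{equation}
i\partial_t\psi=\left(-\tfrac12\nabla^2+V+g|\psi|^2\right)\psi,
\qquad V=\tfrac12\sum_{k=1}^3\lambda_k^2x_k^2,
\end{equation}
with $\int|\psi|^2=1$, $g=4\pi Na/a_0$ and $0<\lambda_1\le\lambda_2\le\lambda_3$. The ground-state density $\rho=e^{-U}$ is unique, smooth, positive and log-concave \cite{lsy}. It is therefore even in each coordinate, and the matrix $W_{jk}=\partial_j\partial_kU$ is nonnegative. We write $U_k=\partial_kU$, $\av f=\int\rho f$, $\epsilon=g\rho/2$, and
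\begin{equation}
n=g\rho(0)=g\max\rho,\qquad p=\av\epsilon,\qquad
\kappa_k=\tfrac14\av{U_k^2}=\tfrac14\av{W_{kk}}.
\end{equation}
Thus $p$ is the interaction energy per atom and $\kappa_k/2$ is the kinetic energy along the axis $k$.

Let $K=-\nabla^2+\nabla U\cdot\nabla$, so that $\av{f_1Kf_2}=\av{\nabla f_1\cdot\nabla f_2}$. A small phase $\theta$ and a small relative density change $\delta$ obey $\dot\delta=K\theta$ and $\dot\theta=-(K/4+g\rho)\delta$. The squared Bogoliubov frequencies are then the min-max values of $Q/M$, where
\begin{equation}
Q(\theta)=\tfrac14\av{|\nabla K\theta|^2}+g\av{\rho(K\theta)^2},
\qquad M(\theta)=\av{|\nabla\theta|^2},
\end{equation}
and $\theta$ is defined up to a constant. A modulation of the spring constants excites the modes which are even in all three coordinates. We call their exact frequencies $\Omega_1\le\Omega_2\le\dots$, and take $\theta$ to have this parity throughout.

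Put $\Lambda={\rm diag}(\lambda_k)$ and $G_{jk}=1+2\delta_{jk}$. For a diagonal matrix $\beta\ge0$, let $\omega_1(\beta)\le\omega_2(\beta)\le\omega_3(\beta)$ be the positive solutions of
\begin{equation}
\det D(\omega^2,\beta)=0,\qquad
D(z,\beta)=G+4\beta-z(1+\beta)\Lambda^{-2}.
\label{cubic}
\end{equation}
For $\beta=0$ these are the hydrodynamic frequencies. The choice $\beta_k=(2\pi)^{3/2}\sigma_1\sigma_2\sigma_3/(g\sigma_k^2)$, with $\sigma_k$ the equilibrium Gaussian widths, gives the frequencies of Ref.~\cite{source}. We use instead
\begin{equation}
\beta_k^-=\frac{3c_k}{8n},\qquad \beta_k^+=\frac{\kappa_k}{p},
\qquad\text{with}\quad c_k=2\left(\sqrt{n^2+\lambda_k^2}-n\right).
\end{equation}
Our main result is that, \emph{for every trap and every $g>0$,}
\begin{equation}
\omega_1(0)<\omega_1(\beta^-)\le\Omega_1\le\omega_1(\beta^+)<2\lambda_1 .
\label{main}
\end{equation}
More generally, with $z_*=\min\{4\lambda_1^2,\,3\lambda_1^2+c_1^2\}$,
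\begin{equation}
\min\{\omega_j^2(\beta^-),z_*\}\le\Omega_j^2\le\omega_j^2(\beta^+),
\qquad j=1,2,3.
\label{three}
\end{equation}
The upper bounds are the triaxial form of the known sum-rule estimate. The lower bounds are new, as is the bound on the spectral strength in Eq.~(\ref{spread}) below.

We begin with some properties of the ground state. With $\mu$ the chemical potential, the stationary GPE is $\nabla^2U/4-|\nabla U|^2/8+V+g\rho=\mu$. Differentiating once and twice gives
\begin{align}
(K+4g\rho)U_k&=4\lambda_k^2x_k,\label{first}\\
KW+W^2&=4\Lambda^2+4g\nabla\nabla\rho,\label{second}
\end{align}
where $\nabla\nabla\rho=\rho(\nabla U\,\nabla U^T-W)$ is the Hessian of $\rho$.

The integrations by parts below are justified as follows. The density decays faster than any exponential. Harnack's inequality and interior estimates on balls of radius $(1+|\vec r|)^{-1}$ show that all derivatives of $U$ grow at most polynomially. We work with functions $f$ for which $\sqrt\rho f$ is a Schwartz function. This class contains the polynomials and the Bogoliubov eigenfunctions. It is preserved by differentiation, and by division by $x_j$ when $f$ vanishes on the plane $x_j=0$. No boundary terms therefore arise.

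We need a lower bound for $W$. The scalar equation
\begin{equation}
(K+4g\rho)q_k+q_k^2=4\lambda_k^2
\label{riccati}
\end{equation}
has the constant subsolution $c_k$ and the constant supersolution $2\lambda_k$. Solving it on increasing balls and taking a limit gives a smooth solution with $c_k\le q_k\le2\lambda_k$. Its derivatives grow at most polynomially, again by interior estimates. With $q={\rm diag}(q_k)$, the difference $Y=W-q$ satisfies
\[
(K+4g\rho)Y+\tfrac12\left[(W+q)Y+Y(W+q)\right]=4g\rho\,\nabla U\,\nabla U^T .
\]
Write $Y=Y_+-Y_-$ for its positive and negative parts. Multiplying by $Y_-$, taking the trace and averaging, we obtain
\[
\av{{\rm tr}\,\nabla Y_-\cdot\nabla Y}-\av{{\rm tr}\,(4g\rho+W+q)Y_-^2}\ge0 .
\]
The map $Y\mapsto-Y_-$ is the projection onto a convex cone, hence Lipschitz and monotone, so the first term is nonpositive. It follows that $Y_-=0$. Since $U_k$ vanishes at $x_k=0$, we conclude that
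\begin{equation}
W\ge q\ge{\rm diag}(c_k),\qquad u_k\equiv U_k/x_k\ge c_k .
\label{W}
\end{equation}

We also need two Hardy inequalities. They follow from the ground-state substitution $\av{|\nabla\phi|^2}=\av{\phi^2K\chi/\chi}+\av{\chi^2|\nabla(\phi/\chi)|^2}$. For $\chi=x_j$, $U_j$ and $q_j$, the ratio $K\chi/\chi$ equals $u_j$, $4\lambda_j^2/u_j-8\epsilon$ and $4\lambda_j^2/q_j-q_j-8\epsilon$, respectively. We average the first choice with each of the other two. For any $\phi$ vanishing on the plane $x_j=0$, this gives
\begin{subequations}\label{hardy}
\begin{align}
\tfrac14\av{|\nabla\phi|^2}+\av{\epsilon\phi^2}
&\ge\av{\left(\frac{\lambda_j^2}{2u_j}+\frac{u_j}{8}\right)\phi^2},\label{hardya}\\
\tfrac14\av{|\nabla\phi|^2}+\av{\epsilon\phi^2}
&\ge\av{\left(\frac{\lambda_j^2}{2q_j}+\frac{u_j-q_j}{8}\right)\phi^2}.
\end{align}
\end{subequations}

Next we express $Q$ through the displacement $\xi=\nabla\theta$ and the strain $S=\nabla\nabla\theta$, as is done for second variations in optimal transport \cite{otto}. We have $\nabla K\theta=(K+W)\xi$, and integration by parts gives
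\begin{align*}
\av{|K\xi|^2}&=\av{|\nabla S|^2}+\av{{\rm tr}\,WS^2},\\
2\av{K\xi\cdot W\xi}&=2\av{{\rm tr}\,WS^2}+\av{\xi\cdot(KW)\xi},\\
g\av{\rho(K\theta)^2}+g\av{\xi\cdot(\nabla\nabla\rho)\xi}
&=\av{\epsilon\left[({\rm tr}\,S)^2+|S|^2\right]}.
\end{align*}
Here $|\cdot|^2$ is the sum of the squares of all components. The last line uses $\rho K\theta=-\nabla\cdot(\rho\xi)$ and $\rho\nabla\nabla\rho+\nabla\rho\,\nabla\rho^T=\nabla\nabla(\rho^2/2)$. Together with Eq.~(\ref{second}), these identities yield
\begin{equation}
Q(\theta)=\av{\epsilon(\nabla^2\theta)^2}
+\sum_k\left[E_k(\xi_k)+3B(\xi_k)\right],
\label{Q}
\end{equation}
where
\begin{equation}
E_k(f)=\lambda_k^2\av{f^2}+\av{\epsilon|\nabla f|^2}+\tfrac14\av{|\nabla\nabla f|^2},
\qquad B(f)=\tfrac14\av{\nabla f\cdot W\nabla f}.
\end{equation}

We now fix an axis $k$ and drop this index from $x_k$, $\partial_k$, $\lambda_k$, $u_k$, $\kappa_k$ and $E_k$. Let $f$ have the parity of $\xi_k$, so that $f=xh$ with $h$ even in every coordinate. We introduce two mean strains, weighted with the interaction pressure and with the quantum pressure:
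\begin{equation}
w=\frac{\av{\epsilon\,\partial f}}{p},\qquad
v=\frac{\av{\nabla U_k\cdot\nabla f}}{4\kappa}.
\end{equation}
Both equal 1 for $f=x$. Multiplying Eq.~(\ref{first}) by $f$ and using $\av{\epsilon\,\partial f}=2\av{\epsilon U_kf}$, we find
\begin{equation}
\lambda^2\av{xf}=pw+\kappa v,\qquad \lambda^2\av{x^2}=p+\kappa .
\label{virial}
\end{equation}
The Schwarz inequality, Eq.~(\ref{W}) and $\epsilon\le n/2$ give
\begin{equation}
B\ge\kappa v^2,\qquad
B\ge\frac{c_k}{2n}\av{\epsilon(\partial f)^2}\ge\tfrac43\beta_k^-pw^2 .
\label{B}
\end{equation}

The departure of $f$ from a pure dilation is measured by the vector $\vec y=x\nabla h$. Its component $y_j$ vanishes both at $x=0$ and at $x_j=0$. Three identities will be used:
\begin{subequations}
\begin{align}
\av{|\nabla f|^2}&=\av{|\vec y|^2}+\av{uf^2},\label{ida}\\
\av{\epsilon|\nabla f|^2}&=\av{\epsilon|\vec y|^2}+2\av{\epsilon uf^2},\label{idb}\\
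\av{|\nabla\nabla f|^2}&=\av{|\nabla\vec y|^2}+\av{u|\vec y|^2}+2\av{(\partial h)^2}.\label{idc}
\end{align}
\end{subequations}
They follow by integrating the pointwise relations $|\nabla f|^2=|\vec y|^2+\partial(xh^2)$ and $|\nabla\nabla f|^2=|\nabla\vec y|^2+2(\partial h)^2+\partial(x|\nabla h|^2)$.

The central step of the proof is the inequality
\begin{equation}
E(f)\ge2pw^2+\kappa v^2,
\label{key}
\end{equation}
which is an equality for $f=x$ at every coupling. To derive it, we use Eqs.~(\ref{idb}) and (\ref{idc}), and apply Eq.~(\ref{hardya}) with $j=k$ to each component of $\vec y$:
\begin{equation}
E(f)\ge\lambda^2\left[\av{x^2h^2}+\av{|\vec y|^2/(2u)}\right].
\label{step1}
\end{equation}
Since $U_k=xu$, the bilinear form of Eq.~(\ref{ida}) reads
\begin{equation}
4\kappa v=\av{x^2u^2h}+\av{x\nabla u\cdot\vec y}.
\label{step2}
\end{equation}
For the particular choice $h=u^2$, the left side can also be evaluated from Eq.~(\ref{first}). This gives
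\begin{equation}
\av{x^2u^4}+2\av{x^2u|\nabla u|^2}
=4\lambda^2\av{x^2u^2}-8\av{\epsilon x^2u^3}\le16\lambda^2\kappa .
\label{step3}
\end{equation}
By the Schwarz inequality, the square of Eq.~(\ref{step2}) is at most the left side of Eq.~(\ref{step3}) times the bracket in Eq.~(\ref{step1}). Hence $E(f)\ge\kappa v^2$ for every $f$. We apply this to $r=f-wx$, whose mean strains are $0$ and $v-w$. With Eq.~(\ref{virial}),
\[
E(f)=E(r)+2\kappa w(v-w)+(2p+\kappa)w^2\ge2pw^2+\kappa v^2,
\]
which proves Eq.~(\ref{key}).

For squared frequencies above $2\lambda^2$ we need a second estimate. Applying the first of Eqs.~(\ref{virial}) to $xh^2$ gives $\av{\epsilon|\nabla f|^2}+B=\lambda^2\av{f^2}+\av{\vec y\cdot(\epsilon+W/4)\vec y}$. Therefore
\begin{equation}
E+3B=2\lambda^2\av{f^2}+2B+R,\qquad
R=\av{\vec y\cdot(\epsilon+W/4)\vec y}+\tfrac14\av{|\nabla\nabla f|^2}.
\label{R}
\end{equation}
We insert Eqs.~(\ref{W}) and (\ref{idc}), and apply to each $y_j$ the mean of the two inequalities (\ref{hardy}):
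\begin{align}
R&\ge\sum_j\av{\left[\frac{\lambda_j^2}{4}\left(\frac1{u_j}+\frac1{q_j}\right)
+\frac{u_j}{8}+\frac{3q_j}{16}+\frac u4\right]y_j^2}\nonumber\\
&\ge(\lambda_1^2+c_1^2)\sum_j\av{\frac{y_j^2}{u_j+q_j}}.
\label{R2}
\end{align}
In the second line we used that the last three terms in the bracket add up to at least $c_1/2\ge c_1^2/(u_j+q_j)$.

The remaining sum controls the variance of $h$. The Brascamp-Lieb inequality \cite{bl} states that, for a probability density $e^{-\Phi}$ with $\nabla\nabla\Phi>0$, the variance of $h$ is at most the mean of $\nabla h\cdot(\nabla\nabla\Phi)^{-1}\nabla h$. Following a device from convex geometry \cite{convex}, we apply it on the positive octant in the variables $t_j=\ln x_j$. For the measure $x^2\rho\,d^3r$, the function $\Phi$ equals $U$ plus an affine function of the $t_j$, and its Hessian is $x_i(W_{ij}+u_j\delta_{ij})x_j$. By Eqs.~(\ref{W}) and (\ref{R2}),
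\begin{equation}
\av{f^2}-\frac{\av{xf}^2}{\av{x^2}}
\le\sum_j\av{\frac{y_j^2}{u_j+q_j}}\le\frac{R}{\lambda_1^2+c_1^2}.
\label{gap}
\end{equation}

We can now combine the estimates. Let $0\le z\le z_*$ and $s=z/\lambda^2$, so that $s\le4$. If $s\le2$, we weight Eq.~(\ref{key}) by $1-s/2$ and Eq.~(\ref{R}) by $s/2$, obtaining
\[
E+3B-z\av{f^2}\ge(2-s)pw^2+(3-s/2)B .
\]
If $s>2$, then $0<z-2\lambda^2\le\lambda_1^2+c_1^2$, and Eqs.~(\ref{R}), (\ref{gap}) and (\ref{virial}) give
\[
E+3B-z\av{f^2}\ge2B-(s-2)\frac{(pw+\kappa v)^2}{p+\kappa}
\ge(2-s)pw^2+(4-s)B .
\]
The last step uses $(pw+\kappa v)^2/(p+\kappa)\le pw^2+\kappa v^2\le pw^2+B$. In both cases the coefficient of $B$ is at least $\frac34(4-s)\ge0$, so by Eq.~(\ref{B})
\[
E+3B-z\av{f^2}\ge\left[2-s+(4-s)\beta_k^-\right]pw^2 .
\]
We sum over the axes with $f=\xi_k$, calling the mean strains $w_k$ and $v_k$. The first term of Eq.~(\ref{Q}) is at least $p(w_1+w_2+w_3)^2$, and thus
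\begin{equation}
Q(\theta)-zM(\theta)\ge p\,\vec w\cdot D(z,\beta^-)\vec w,\qquad 0\le z\le z_* .
\label{reduction}
\end{equation}
If also $z\le\omega_j^2(\beta^-)$, the matrix $D$ has at most $j-1$ negative eigenvalues. Since $\vec w$ is linear in $\theta$, we have $Q\ge zM$ on a subspace of codimension at most $j-1$. This proves the lower bounds in Eq.~(\ref{three}). The upper bounds follow from the trial functions $F=\frac12\sum_kd_kx_k^2$, for which Eqs.~(\ref{Q}) and (\ref{virial}) give $Q(F)-zM(F)=p\,\vec d\cdot D(z,\beta^+)\vec d$.

To complete Eq.~(\ref{main}), we test $D$ on the vector $(1,0,0)$:
\begin{equation}
\omega_1^2(\beta)\le\lambda_1^2\left(3+\frac{\beta_1}{1+\beta_1}\right)<4\lambda_1^2 .
\label{axial}
\end{equation}
For $\beta=\beta^-$ the fraction is $3c_1/(8n+3c_1)\le4c_1/(4n+c_1)=c_1^2/\lambda_1^2$. Hence $\omega_1^2(\beta^-)\le z_*$, and the cutoff never affects the lowest mode. Finally, for $z<4\lambda_1^2$ the matrix $D$ increases with each $\beta_k$, and $D(z,\beta^-)-D(z,0)$ is positive definite. Therefore $\omega_1(\beta)$ is nondecreasing in each $\beta_k$, and $\omega_1(\beta^-)>\omega_1(0)$.

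In a strongly anisotropic trap the two upper width modes lie among the overtones of the soft axis, and they are better described by their spectral strength than by their rank. Let $\omega$ be any of the three frequencies $\omega_j(\beta^+)$, and let $F$ be built on a null vector $\vec d$ of $D(\omega^2,\beta^+)$. The exact mode $\theta_l$, normalized by $M(\theta_l)=1$, carries a fraction $\alpha_l=\av{\nabla\theta_l\cdot\nabla F}^2/M(F)$ of the energy-weighted strength of $F$. We claim that, \emph{for each of the three modes, every trap and every $g>0$,}
\begin{equation}
\sum_l\alpha_l\left(\frac{\Omega_l}{\omega}-\frac{\omega}{\Omega_l}\right)^2
\le\min\left\{\frac9{40},\ \max_k\frac{\kappa_k}{p+\kappa_k}\right\}.
\label{spread}
\end{equation}
In the notation of sum rules the left side is $m_3m_{-1}/m_1^2-1$, which vanishes only when a single frequency is excited.

Since $\sum\alpha_l=1$ and $\sum\alpha_l\Omega_l^2=\omega^2$, we only have to bound
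\[
M(F)\sum_l\alpha_l/\Omega_l^2=\sup_\theta\left[2\av{\nabla\theta\cdot\nabla F}-Q(\theta)\right].
\]
Equations (\ref{Q}), (\ref{B}) and (\ref{key}) give $Q\ge p\,\vec w\cdot G\vec w+4\sum\kappa_kv_k^2$, while Eq.~(\ref{virial}) gives $\av{\nabla\theta\cdot\nabla F}=\sum d_k(pw_k+\kappa_kv_k)/\lambda_k^2$. Put $\vec b=\omega^2\Lambda^{-2}\vec d$ and $A=G+4\beta^+$, so that $A\vec d=(1+\beta^+)\vec b$. Maximizing over $\vec w$ and $\vec v$, we find
\begin{equation}
\sum_l\alpha_l\frac{\omega^2}{\Omega_l^2}\le
\frac{\vec b\cdot(G^{-1}+\beta^+/4)\vec b}{\vec d\cdot A\vec d}.
\end{equation}
The eigenvalues of $G$ are 2, 2 and 5, so $G^{-1}=(7-G)/10$ and $G^{-1}+\beta^+/4\le[7(1+\beta^+)-A]/10$. As in the Kantorovich inequality, the numerator is then at most
\[
\tfrac1{10}\left(7\,\vec b\cdot A\vec d-\vec b\cdot A\vec b\right)\le\tfrac{49}{40}\,\vec d\cdot A\vec d .
\]
For the other bound, set $\eta=\beta^+(1+\beta^+)^{-1}$ and $\vec e=(4-G)\vec d$. Then $\vec b=G\vec d+\eta\vec e=4\vec d-(1-\eta)\vec e$, and the numerator exceeds $\vec d\cdot A\vec d$ by
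\[
\eta\vec e\cdot G^{-1}\eta\vec e+\tfrac14\,\vec e\cdot\eta(1-\eta)\vec e
\le\tfrac12|\vec e|^2\max_k\eta_k .
\]
Since $|\vec e|^2\le2\,\vec d\cdot G\vec d\le2\,\vec d\cdot A\vec d$, Eq.~(\ref{spread}) follows.

The bounds (\ref{main}) and (\ref{spread}) can be evaluated without solving the GPE. Let $\mu_{\rm TF}=\frac12(15g\lambda_1\lambda_2\lambda_3/4\pi)^{2/5}$ and $L=\lambda_1+\lambda_2+\lambda_3$. Then
\begin{equation}
\kappa_k\le\frac{\lambda_k}{2},\qquad
p\ge\frac27\mu_{\rm TF}-\frac{L}{10},\qquad
n\le\mu_{\rm TF}+\frac{7L}{10},\qquad
n\le16p\le\frac{8g\sqrt{\lambda_1\lambda_2\lambda_3}}{(2\pi)^{3/2}}.
\label{explicit}
\end{equation}
For the first inequality, the average of Eq.~(\ref{second}) gives $16\kappa_k^2\le\av{(W^2)_{kk}}=4\lambda_k^2-4g\int(\partial_k\rho)^2$. For the second, Eq.~(\ref{virial}) shows that the energy per atom is ${\cal E}=\sum\kappa_k+5p/2$, and its nonkinetic part ${\cal E}-\sum\kappa_k/2$ is at least the Thomas-Fermi minimum $5\mu_{\rm TF}/7$. For the third, the convolution of the Thomas-Fermi and ideal-gas densities is a trial state which gives, by convexity, ${\cal E}\le5\mu_{\rm TF}/7+L/2$. The GPE at the origin then yields $n\le\mu={\cal E}+p\le7{\cal E}/5$. For the last, log-concavity gives $\rho(\vec r)^2\ge\rho(0)\rho(2\vec r)$, and by minimality $p$ cannot exceed its value in the ideal-gas state.

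It follows that $\beta^+\to0$ for $g\to\infty$, and $\beta^-\to\infty$ for $g\to0$. The enclosure (\ref{main}) closes on $\omega_1(0)$ in the first limit and on $2\lambda_1$ in the second, so neither outer bound can be improved for any trap. It also closes in the one-dimensional mean-field regime $\lambda_1\ll n\ll\lambda_2$. There $\beta_{2,3}^-\to\infty$ and $\beta_1^+\to0$, and with Eq.~(\ref{axial}) both bounds tend to the known value $\sqrt3\,\lambda_1$ \cite{crossover}.

As an example, consider the sodium trap of Ref.~\cite{source}, with $\lambda_k^2=1,2,4$ and $\omega_0=2\pi\times234$~s$^{-1}$. The hydrodynamic roots are $\omega^2=5$ and $8\pm4\sqrt2$. The lowest shape mode of the GPE therefore lies between 358 and 468~Hz for every $N$. For $\mu_{\rm TF}\ge47$, that is from about $10^6$ atoms upward, Eq.~(\ref{explicit}) gives $\beta_k^+\le\lambda_k/25.9$. The trial vector $\vec d=(2.9,-1.2,-0.7)$ then yields $1.530<\Omega_1<1.561$, which fixes the frequency to $\pm1\%$.

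The second mode also stays above its hydrodynamic value whenever $\omega_2^2(0)\le3\lambda_1^2$, by Eq.~(\ref{three}) and the monotonicity of $D$. This includes the oblate axisymmetric traps with $\lambda_3^2\le3\lambda_1^2$. We have not removed the cutoff $z_*$ for the upper modes. The hydrodynamic value cannot be a lower bound for all three, because the monopole of a spherical trap lies below $\sqrt5\,\lambda_1$ \cite{stringari}. Attractive forces are outside the present argument, since Eqs.~(\ref{W}) and (\ref{step3}) use $g>0$.

In conclusion, the cubic equation of the Gaussian method, with two other choices of its coefficients, encloses the exact frequency of the lowest shape oscillation of a repulsive condensate. In any harmonic trap, a finite atom number raises this frequency above the hydrodynamic prediction, and the repulsion keeps it below the ideal-gas one. A small-amplitude measurement outside this interval would therefore point to effects absent from the harmonically trapped GPE, such as anharmonicity, thermal atoms or quantum correlations.

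\end{document}
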